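\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cobs}{C_{\mathrm{obs}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{pr}{Proposition}[section]
\newtheorem{tm}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quantitative observability of the Schr\"odinger equation\\ in the torus by Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the quantitative observability estimate of Le Balc'h and Yu for the free Schr\"odinger equation on $\T^d=\R^d/(2\pi\Z)^d$, observed from a box $\omega$ during a time $T$. The proof uses only Jensen's formula, the concavity of the logarithm and Parseval's identity. It also improves the constant: the tower of $d$ exponentials becomes a single exponential, and for fixed $\omega$ the cost is $e^{C/T}$, which is the optimal order as $T\to0$.
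\end{abstract}

\section{Introduction}

A Schr\"odinger wave on the torus $\T^d=\R^d/(2\pi\Z)^d$, $d\geq1$, is controlled in $L^2$ by its restriction to any nonempty open set $\omega$ and any time interval $(0,T)$. This note is about the size of the constant when $\omega$ and $T$ are small.

\medskip

The equation under study is
\begin{equation}\label{eq:schro}
\left\{
\begin{array}{ll}
i\partial_t u-\Delta u=0, & (t,x)\in\R\times\T^d,\\
u(0,\cdot)=u_0\in L^2(\T^d),
\end{array}
\right.
\end{equation}
whose solution is $u(t)=e^{-it\Delta}u_0$. We prove the following estimate, in which $|\omega|$ is the Lebesgue measure of $\omega$.

\begin{tm}\label{thm:main}
Let $\omega=\prod_{j=1}^d(a_j,b_j)\subset\T^d$ be nonempty and let $0<T\leq2\pi$. Then every $u_0\in L^2(\T^d)$ satisfies
\begin{equation}\label{eq:obs}
\|u_0\|_{L^2(\T^d)}^2\leq \Cobs(T,\omega)\int_0^T\|e^{-it\Delta}u_0\|_{L^2(\omega)}^2\,dt,
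\end{equation}
where
\begin{equation}\label{eq:Cobs}
\Cobs(T,\omega)=\frac1{2\pi}\exp\left\{\frac{2\pi(4\pi)^d}{T|\omega|}\,\log\frac{2(4\pi)^d}{|\omega|}\right\}.
\end{equation}
In particular, for $0<T<1$ and $0<|\omega|<1$, with $C=2\pi(4\pi)^{2d}$ and $C'=2$,
\begin{equation}\label{eq:tower}
\Cobs(T,\omega)\leq\exp\left\{\frac{C}{(T|\omega|)^{C'}}\right\}
\leq C\,\underbrace{\exp\circ\cdots\circ\exp}_{d\text{ times}}\left\{\frac{C}{(T|\omega|)^{C'}}\right\}.
\end{equation}
\end{tm}

The main theorem of Le Balc'h and Yu \cite[Theorem 1.1]{LBY26} is \eqref{eq:obs} with the last expression in \eqref{eq:tower} as the constant, for some $C,C'>1$ depending only on $d$. It is therefore contained in Theorem~\ref{thm:main}.

\begin{rmk}
A ball of radius $0<r\leq1$ contains an open cube of side $2r/\sqrt d$. Hence \eqref{eq:obs} holds for $\omega=B(x_0,r)$ with the constant
\begin{equation}\label{eq:ball}
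\exp\left\{\frac{C_d\log(2/r)}{T\,r^d}\right\},
\end{equation}
where $C_d$ depends only on $d$. The interval $(0,T)$ can also be replaced by any measurable subset of $(0,2\pi)$ of measure $T$, with the same constant; see Theorem~\ref{thm:general}.
\end{rmk}

\paragraph*{Bibliographical comments.}
Observability from arbitrary open sets is due to Haraux \cite{Har89} and Jaffard \cite{Jaf90} in dimension two, and to Komornik \cite{Kom92} in all dimensions; see also \cite{KL05}. These works rest on Kahane's theory of lacunary series \cite{Kah62}. For eigenfunctions, the corresponding result goes back to Connes \cite{Con76}.

Microlocal methods, which allow for potentials, were developed by Burq and Zworski \cite{BZ12}, by Bourgain, Burq and Zworski \cite{BBZ13}, and by Anantharaman and Maci\`a \cite{AM14}. Bourgain \cite{Bou14} and Burq and Zhu \cite{BZ25} treat rough settings by splitting the lattice points of the paraboloid into clusters. As observed in \cite{BZ25,LBY26}, most known proofs involve a reduction of the dimension.

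Explicit constants were obtained by Miller \cite{Mil04} under the geometric control condition and in some product situations, by Tenenbaum and Tucsnak \cite{TT09} for boundary observation in a rectangle, by Tao \cite{Tao21} for small balls in $\T^2$ and $T=2\pi$, and by Germain, Moyano and Zhu \cite{GMZ24} for eigenfunctions.

The closest work is \cite{LBY26}. Its proof makes the cluster induction of \cite{BZ25} quantitative by means of the geometry of numbers. The low frequencies are then removed using the Tur\'an--Nazarov inequality, observability of the heat equation and an FBI transform. Each step of the induction costs one exponential.

\paragraph*{Comparison with the existing literature.}
The proof below uses no decomposition of the frequencies, no induction and no unique continuation theorem. To our knowledge, it is also shorter than the existing proofs of the qualitative statement.

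For fixed $\omega$, the constant \eqref{eq:Cobs} has the form $e^{C/T}$, and this order is optimal. Indeed, by \cite[Theorem 1.1]{Mil04}, the best constant $C_*(T,\omega)$ in \eqref{eq:obs} satisfies
\[
\liminf_{T\to0}\,T\log C_*(T,\omega)\geq\frac12\sup_{y\in\T^d}\operatorname{dist}(y,\overline\omega)^2,
\]
and the right-hand side is positive unless $\omega$ is dense. Miller asks in the same paper whether the cost can be finite and yet grow faster than $e^{C/T}$ on some manifold. Theorem~\ref{thm:main} shows that no open subset of $\T^d$ gives such an example.

We do not claim that the dependence on $\omega$ is optimal. For $d=2$ and $T=2\pi$, Tao's constant is smaller than \eqref{eq:ball} as $r\to0$. For $d\geq4$, however, the constant for eigenfunctions is at least $\exp(c\,r^{3-d})$ for small $r$ \cite{GMZ24}, so an exponential of a power of $1/r$ is unavoidable. The upper bound of \cite{GMZ24} for high-frequency eigenfunctions is $\exp(Cr^{-h(d)-\varepsilon})$, where $h(4)=6$ and $h(d)$ grows factorially. Applied to an eigenfunction, \eqref{eq:ball} replaces $h(d)$ by $d$, at all frequencies.

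The method does not cover potentials or general measurable sets $\omega$.

\paragraph*{Application to control.}
Consider the controlled equation
\begin{equation}\label{eq:control}
i\partial_t\psi-\Delta\psi=h\,1_\omega\quad\text{in }(0,T)\times\T^d,\qquad \psi(0,\cdot)=\psi_0.
\end{equation}
The usual duality between observability and controllability, in the form recalled in \cite[Section 1.1]{Mil04}, turns \eqref{eq:obs} into the following statement.

\begin{cor}
Let $\omega$ and $T$ be as in Theorem~\ref{thm:main}, and let $\psi_0,\psi_1\in L^2(\T^d)$. There is a control $h$ for which the solution of \eqref{eq:control} satisfies $\psi(T,\cdot)=\psi_1$, and
\[
\|h\|_{L^2((0,T)\times\omega)}\leq \Cobs(T,\omega)^{1/2}\,\|\psi_0-e^{iT\Delta}\psi_1\|_{L^2(\T^d)}.
\]
\end{cor}

\paragraph*{Strategy of the proof.}
There are two steps.

First, every Fourier coefficient of a solution is bounded by the geometric mean of the modulus of that solution over space-time (Lemma~\ref{lem:jensen}). The reason is that, in the Galilean frame of the frequency $n$, the solution becomes a polynomial in $e^{it}$ whose constant term comes from the $n$-th mode alone. Thus a solution with a large coefficient cannot be very small on a set of given measure.

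Second, this bound must be summed over $n$. We apply it to a local average $u_n$ of $u$, which is again a solution and has the same $n$-th coefficient. Parseval's identity then sums the $|u_n|^2$ exactly (Lemma~\ref{lem:parseval}).

Both ingredients are classical. Lemma~\ref{lem:jensen} is a case of the bound of a coefficient at a vertex of the Newton polytope by the Mahler measure; see Mahler \cite{Mah62} and Helson and Lowdenslager \cite{HL58}. Its weighted form \eqref{eq:szego} is the easy half of Szeg\H{o}'s theorem \cite{Sze20}. Passing from bounds on single coefficients to an $\ell^2$ bound, by using a window and slightly enlarging the observation set, is a device from the interpolation theory of Kahane and Beurling; see \cite{Kah62,OU16}. Galilean transforms appear in \cite{BZ25,LBY26} within the induction. Our contribution is the combination of these tools, which we have not found in the literature.

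\section{Preliminary tools}

Let $\mu$ and $\nu$ be the Lebesgue measures on $\T^d$ and on $\T\times\T^d$, normalized to have total mass one. An integral with respect to $\nu$ is taken over $\T\times\T^d$ unless another domain is indicated. We call \emph{finite wave} a finite sum
\begin{equation}\label{eq:wave}
u(t,x)=\sum_{k\in\Z^d}c_k\,e^{i(k\cdot x+|k|^2t)},\qquad (t,x)\in\T\times\T^d.
\end{equation}
These are the solutions of \eqref{eq:schro} whose datum $u_0$ is a trigonometric polynomial. They satisfy
\begin{equation}\label{eq:mass}
\int|u|^2\,d\nu=\sum_{k\in\Z^d}|c_k|^2=(2\pi)^{-d}\|u_0\|_{L^2(\T^d)}^2 .
\end{equation}

\subsection{Galilean invariance and Jensen's formula}

By Jensen's formula \cite[Theorem 15.18]{Rud87}, every complex polynomial $P$ with $P(0)\neq0$ satisfies
\begin{equation}\label{eq:jensen}
\log|P(0)|\leq\frac1{2\pi}\int_0^{2\pi}\log|P(e^{it})|\,dt .
\end{equation}

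\begin{lm}\label{lem:jensen}
Let $u$ be a finite wave with coefficients $(c_k)$, and let $n\in\Z^d$ be such that $c_n\neq0$. Then
\[
\log|c_n|\leq\int\log|u|\,d\nu .
\]
\end{lm}

\begin{proof}
Since $k\cdot(x-2tn)+|k|^2t=k\cdot x+|k-n|^2t-|n|^2t$, we have
\[
|u(t,x-2tn)|=|P_x(e^{it})|,\qquad\text{where}\quad P_x(z)=\sum_{k\in\Z^d}c_k\,e^{ik\cdot x}z^{|k-n|^2}.
\]
The exponent $|k-n|^2$ is a positive integer unless $k=n$. So $P_x$ is a polynomial with $|P_x(0)|=|c_n|$, and \eqref{eq:jensen} gives
\[
\log|c_n|\leq\frac1{2\pi}\int_0^{2\pi}\log|u(t,x-2tn)|\,dt,\qquad x\in\T^d .
\]
Integrate with respect to $d\mu(x)$. The two integrals can be exchanged because $\log|u|$ is bounded above. For each fixed $t$, the shift by $2tn$ then disappears by translation invariance of $\mu$.
\end{proof}

\subsection{Local averages}

\begin{lm}\label{lem:parseval}
Let $B\subset\T^d$ be measurable with $\beta:=\mu(B)>0$, and let $u$ be a finite wave with coefficients $(c_k)$. For $n\in\Z^d$, set
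\[
u_n(t,x)=\frac1\beta\int_Bu(t,x+y)\,e^{-in\cdot y}\,d\mu(y).
\]
Then $u_n$ is a finite wave whose $n$-th coefficient is $c_n$, and for all $(t,x)$,
\begin{equation}\label{eq:parseval}
\sum_{n\in\Z^d}|u_n(t,x)|^2=\frac1{\beta^2}\int_B|u(t,x+y)|^2\,d\mu(y).
\end{equation}
\end{lm}

\begin{proof}
By \eqref{eq:wave}, $u_n$ is the finite wave whose $k$-th coefficient is $c_k\,\beta^{-1}\int_Be^{i(k-n)\cdot y}\,d\mu(y)$. For $k=n$ this equals $c_n$. For fixed $(t,x)$, the numbers $u_n(t,x)$ are the Fourier coefficients of the function $y\mapsto\beta^{-1}1_B(y)\,u(t,x+y)$, so \eqref{eq:parseval} is Parseval's identity.
\end{proof}

\section{Quantitative observability for the free equation}

Let $J\subset(0,2\pi)$ and $A,B,\omega\subset\T^d$ be measurable sets such that
\begin{equation}\label{eq:setting}
A+B\subset\omega,\qquad \theta:=\nu(J\times A)=\frac{|J|}{2\pi}\,\mu(A)>0,\qquad \beta:=\mu(B)>0 .
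\end{equation}

\subsection{Weak observability}

\begin{pr}\label{prop:weak}
Assume \eqref{eq:setting}. For every $K>0$ and every $u_0\in L^2(\T^d)$,
\begin{equation}\label{eq:weak}
\beta K^\theta\,\|u_0\|_{L^2(\T^d)}^2\leq\|u_0\|_{L^2(\T^d)}^2+\frac K{2\pi}\int_J\|e^{-it\Delta}u_0\|_{L^2(\omega)}^2\,dt .
\end{equation}
\end{pr}

\begin{proof}
Both sides are continuous in $u_0\in L^2(\T^d)$, so we may assume that $u=e^{-it\Delta}u_0$ is a finite wave, with coefficients $(c_k)$. Let $u_n$ be as in Lemma~\ref{lem:parseval}.

Let $w=K$ on $J\times A$ and $w=1$ elsewhere, so that $\int\log w\,d\nu=\theta\log K$. If $c_n\neq0$, Lemma~\ref{lem:jensen} applied to $u_n$ and the concavity of the logarithm give
\begin{equation}\label{eq:szego}
K^\theta|c_n|^2\leq\exp\left(\int\log\big(w|u_n|^2\big)\,d\nu\right)\leq\int w|u_n|^2\,d\nu .
\end{equation}
The bound $K^\theta|c_n|^2\leq\int w|u_n|^2\,d\nu$ is trivial if $c_n=0$. Summing over $n$ and using \eqref{eq:parseval}, we get
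\begin{equation}\label{eq:sum}
K^\theta\sum_{n\in\Z^d}|c_n|^2\leq\frac1{\beta^2}\int_B\left(\int w(t,x)\,|u(t,x+y)|^2\,d\nu(t,x)\right)d\mu(y).
\end{equation}
Now $w\leq1+K1_{J\times A}$, and $A+y\subset\omega$ for every $y\in B$. Hence the inner integral is at most
\[
\int|u|^2\,d\nu+K\int_{J\times\omega}|u|^2\,d\nu .
\]
Since $\mu(B)=\beta$, it follows from \eqref{eq:sum} that
\[
\beta K^\theta\sum_{n\in\Z^d}|c_n|^2\leq\int|u|^2\,d\nu+K\int_{J\times\omega}|u|^2\,d\nu .
\]
Multiplying by $(2\pi)^d$ and using \eqref{eq:mass} yields \eqref{eq:weak}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We deduce Theorem~\ref{thm:main} from the following more general estimate.

\begin{tm}\label{thm:general}
Assume \eqref{eq:setting}. For every $u_0\in L^2(\T^d)$,
\[
\|u_0\|_{L^2(\T^d)}^2\leq\frac1{2\pi}\left(\frac2\beta\right)^{1/\theta}\int_J\|e^{-it\Delta}u_0\|_{L^2(\omega)}^2\,dt .
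\]
\end{tm}

\begin{proof}
Take $K=(2/\beta)^{1/\theta}$ in \eqref{eq:weak}, so that $\beta K^\theta=2$, and subtract $\|u_0\|_{L^2(\T^d)}^2$ from both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with
\[
J=(0,T),\qquad A=\prod_{j=1}^d\Big(a_j,\frac{a_j+b_j}2\Big),\qquad B=\prod_{j=1}^d\Big(0,\frac{b_j-a_j}2\Big).
\]
Then $A+B\subset\omega$, $\mu(A)=\beta=|\omega|/(4\pi)^d$ and $\theta=T\beta/(2\pi)$. This gives \eqref{eq:obs} with the constant \eqref{eq:Cobs}.

Finally, $\log(2s)\leq s$ for all $s>0$. So, for $T<1$,
\[
\log\Cobs(T,\omega)\leq\frac{2\pi}{T\beta}\log\frac2\beta\leq\frac{2\pi}{T\beta^2}\leq\frac{2\pi(4\pi)^{2d}}{(T|\omega|)^2}.
\]
This is the first inequality in \eqref{eq:tower}. The second follows from $e^s\geq s$ and $C>1$.
\end{proof}

\end{document}
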